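\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bW}{{\bf W}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Invariant subspaces and dilations on noncommutative domains]
{Invariant subspaces and dilations on noncommutative domains: direct proofs}
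\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu described the joint invariant subspaces of the universal model $\bW$ of an admissible noncommutative domain $\cD_{g^{-1}}(\cH)$ as ranges of partially isometric multi-analytic operators, and obtained dilations for the limits of pure elements of the domain. We give short self-contained proofs of both theorems. The Beurling type theorem follows from the identity $gg^{-1}=1$, applied to a finite sum. The dilation is written down explicitly, with Calkin's representation as its Cuntz part, and requires neither completely positive maps nor a Wold decomposition. We also show that the minimal dilation of a pure $n$-tuple is unique for every admissible $g$.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal models and their intertwining operators
\item[2.] Factorization and invariant subspaces
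\item[3.] Uniqueness of Beurling representations and of minimal dilations
\item[4.] Dilations for limits of pure $n$-tuples
\end{enumerate}
\quad References
}

\section*{Introduction}

The Beurling--Lax--Halmos theorem \cite{Be}, \cite{La}, \cite{Ha} was carried over to the full Fock space by Popescu \cite{Po-charact}, and to complete Nevanlinna--Pick spaces by McCullough and Trent \cite{MT}. Versions in which the representing operator acts between two different spaces are due to Sarkar \cite{Sa}, Popescu \cite{Po-invariant}, Clou\^atre--Hartz--Schillo \cite{CHS}, Ball--Bolotnikov \cite{BB}, and others. For recent work, see \cite{BP} and \cite{LMT}.

Write $\FF_n^+$ for the free monoid with generators $g_1,\ldots,g_n$ and unit $g_0$, and $|\alpha|$ for the length of a word $\alpha$. The full Fock space $F^2(H_n)$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, on which the left creation operators act by $S_ie_\alpha=e_{g_i\alpha}$. In \cite{Po-I}, Popescu attached to each admissible series $g=\sum b_\alpha Z_\alpha$ a noncommutative domain $\cD_{g^{-1}}(\cH)$ and a universal model $\bW=(W_1,\ldots,W_n)$, where $W_ie_\alpha=\sqrt{b_\alpha/b_{g_i\alpha}}\,e_{g_i\alpha}$. The sequel \cite{Po-II} has two principal results: a Beurling type theorem for $\bW$ (Theorems 2.4 and 2.7 there) and a dilation theorem (Theorem 4.3 there). We give direct proofs of both, using only elementary Hilbert space theory. The commutant lifting and boundary results of \cite{Po-II} are not discussed.

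Section 1 contains the definitions and a formula for the operators that intertwine an $n$-tuple with $\bW$.

In Section 2, we prove the Beurling type theorem. In its basic form, with $d:=\sup_{\alpha,i}b_\alpha/b_{g_i\alpha}$, it says that each subspace $\cM\subset F^2(H_n)\otimes\cK$ invariant under the operators $T_i:=d^{-1/2}W_i\otimes I_\cK$ is the range of a partial isometry $\Psi:F^2(H_n)\otimes\cD\to F^2(H_n)\otimes\cK$ with $\Psi(S_i\otimes I_\cD)=T_i\Psi$. Here is the entire argument in this case. Let $P$ be the orthogonal projection onto $\cM$. Since $\sum_iT_iT_i^*\le I$ and $PT_i^*=PT_i^*P$, the quadratic form
$$
q(x):=\|Px\|^2-\sum_{i=1}^n\|PT_i^*x\|^2
$$
is nonnegative. Let $C$ be the canonical map into its Hilbert space $\cD$, so that $q(x)=\|Cx\|^2$. If $p$ is a polynomial, the sum $Lp:=\sum_\alpha e_\alpha\otimes CT_\alpha^*p$ is finite, $LT_i^*p=(S_i^*\otimes I_\cD)Lp$, and
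$$
\|Lp\|^2=\sum_\alpha q(T_\alpha^*p)=\|Pp\|^2,
$$
because each term $\|PT_\alpha^*p\|^2$ with $\alpha\ne g_0$ occurs once with each sign. So $L$ extends to an operator with $L^*L=P$, and we take $\Psi:=L^*$.

Earlier proofs follow one of two routes. The first \cite{Sa}, \cite{Po-II}, \cite{BP} builds an auxiliary $n$-tuple from $\cM$, proves that it is pure, and applies a dilation theorem to it. The second \cite{MT}, \cite{CHS}, \cite{BB} divides the reproducing kernel of $\cM$ by a complete Pick kernel, factors the quotient, and applies the kernel criterion for multipliers. A particularly short version is given in \cite{CHS} for spaces of functions, and \cite{BB} adapts the method to Fock spaces whose weights depend only on $|\alpha|$. Our argument borrows from both routes: the formula for $L$ is that of Popescu's Poisson and Berezin kernels \cite{Po-poisson}, \cite{Po-I}, and $q$ plays the role of the quotient kernel of McCullough and Trent. The operator $\Psi$ is not new, being essentially unique. The simplification comes from computing on polynomials, where every sum is finite. No purity argument, convergence of series, dilation theorem, or theory of kernels and multipliers is then needed. The same computation works when $(S_1,\ldots,S_n)$ is replaced by the model of a regular domain, and it gives the factorization theorem \cite[Theorem 2.3]{Po-II} without its regularity and inclusion hypotheses.

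Section 3 concerns uniqueness. The argument is the usual one (see \cite{MT}, \cite{CHS}, \cite[Theorem 2.10]{Po-II}). We observe that it also applies to minimal dilations of pure $n$-tuples, which removes both additional hypotheses from \cite[Theorem 3.8]{Po-II}.

In Section 4, we prove the dilation theorem. The proof in \cite{Po-II} follows the scheme of Agler \cite{Ag} and Arveson \cite{Arv3}. It combines a von Neumann inequality, Arveson's extension theorem, Stinespring's theorem, a Wold decomposition for representations of $C^*(\bW)$, and a computation of multiplicity. We use none of these. If pure $n$-tuples converge to $T$, their Berezin kernels converge coefficientwise to the Berezin kernel of $T$, which gives the shift part of the dilation. The sequence of remainders gives the Cuntz part, through Calkin's construction \cite{Ca} of a representation that vanishes on the compact operators.

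\section{Universal models and their intertwining operators}

This section fixes the terminology, which is that of \cite{Po-I} and \cite{Po-II}, and records the one lemma that we need.

For an $n$-tuple $X=(X_1,\ldots,X_n)$ of operators or indeterminates and a word $\alpha=g_{i_1}\cdots g_{i_k}$, put $X_\alpha:=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}:=I$. Let $g=\sum_{\alpha\in\FF_n^+}b_\alpha Z_\alpha$ be a formal power series with $b_{g_0}=1$, $b_\alpha>0$, and $\sup_{\alpha,i}b_\alpha/b_{g_i\alpha}<\infty$. Its formal inverse $g^{-1}=\sum a_\alpha Z_\alpha$ has real coefficients, and
\begin{equation}\label{inverse}
\sum_{\alpha\beta=\gamma}b_\alpha a_\beta=\sum_{\alpha\beta=\gamma}a_\alpha b_\beta=
\begin{cases}1,&\gamma=g_0,\\0,&\gamma\ne g_0.\end{cases}
\end{equation}
The {\it universal model} $\bW=\bW^{(g)}=(W_1,\ldots,W_n)$ is the $n$-tuple of bounded operators on $F^2(H_n)$ determined by
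\begin{equation}\label{model}
W_\alpha e_\beta=\sqrt{b_\beta/b_{\alpha\beta}}\;e_{\alpha\beta},\qquad\alpha,\beta\in\FF_n^+.
\end{equation}
We write $C^*(\bW)$ for the unital $C^*$-algebra that it generates. For $X\in B(\cH)^n$, set
$$
\Delta_k(X):=\sum_{|\alpha|\le k}a_\alpha X_\alpha X_\alpha^*.
$$

\begin{definition}
The series $g$ is {\it admissible} if $\limsup_k\bigl(\sum_{|\alpha|=k}b_\alpha^2\bigr)^{1/2k}<\infty$ and $\sup_k\|\Delta_k(\bW)\|<\infty$. The domain $\cD_{g^{-1}}(\cH)$ consists of those $X\in B(\cH)^n$ for which the weak operator limit $\Delta(X):=\lim_k\Delta_k(X)$ exists and satisfies
$$
\Delta(X)\ge0\quad\text{and}\quad\sum_{\alpha\in\FF_n^+}b_\alpha X_\alpha\Delta(X)X_\alpha^*\le I.
$$
If the last sum equals $I$, then $X$ is {\it pure}, and we write $X\in\cD^{pure}_{g^{-1}}(\cH)$. The domain is {\it regular} if $a_\alpha\le0$ whenever $|\alpha|\ge1$.
\end{definition}

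From now on, $g$ is admissible. By \eqref{model},
$$
\Delta_k(\bW)e_\gamma=\frac1{b_\gamma}\Bigl(\sum_{\alpha\beta=\gamma}a_\alpha b_\beta\Bigr)e_\gamma,\qquad k\ge|\gamma|.
$$
Since the operators $\Delta_k(\bW)$ are uniformly bounded, \eqref{inverse} gives
\begin{equation}\label{vacuum}
\Delta_k(\bW)\to P_{\CC1}\quad\text{strongly},
\end{equation}
where $P_{\CC1}$ is the projection onto $\CC e_{g_0}$. Moreover, $b_\alpha W_\alpha P_{\CC1}W_\alpha^*$ is the projection onto $\CC e_\alpha$, so $\bW$ is pure.

For a Hilbert space $\cD$, define the coefficient maps $E_\alpha:F^2(H_n)\otimes\cD\to\cD$ by $x=\sum_\alpha e_\alpha\otimes E_\alpha x$.

\begin{lemma}\label{kernel}
Let $T=(T_1,\ldots,T_n)\in B(\cH)^n$.
\begin{enumerate}
\item[(i)] Let $\cH_0\subset\cH$ be a linear manifold invariant under each $T_i^*$, and let $C:\cH_0\to\cD$ be a linear map such that
$$
K_Ch:=\sum_{\alpha\in\FF_n^+}\sqrt{b_\alpha}\,e_\alpha\otimes CT_\alpha^*h
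$$
belongs to $F^2(H_n)\otimes\cD$ for all $h\in\cH_0$. Then $K_CT_i^*=(W_i^*\otimes I_\cD)K_C$ on $\cH_0$.
\item[(ii)] If $L:\cH\to F^2(H_n)\otimes\cD$ is bounded and $LT_i^*=(W_i^*\otimes I_\cD)L$ for all $i$, then $L=K_C$ with $C:=E_{g_0}L$, and
$$
C^*C=\text{\rm SOT-}\lim_{k\to\infty}\sum_{|\alpha|\le k}a_\alpha T_\alpha L^*LT_\alpha^*.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{model}, $E_\alpha(W_i^*\otimes I)=\sqrt{b_\alpha/b_{g_i\alpha}}\,E_{g_i\alpha}$. Hence both sides of the identity in (i) have $\alpha$-th coefficient $\sqrt{b_\alpha}\,CT_\alpha^*T_i^*$. In (ii), we have $E_\alpha L=\sqrt{b_\alpha}\,E_{g_0}(W_\alpha^*\otimes I)L=\sqrt{b_\alpha}\,CT_\alpha^*$. The last formula follows from $C^*C=L^*(P_{\CC1}\otimes I)L$ and \eqref{vacuum}.
\end{proof}

For $T\in\cD_{g^{-1}}(\cH)$, the choice $C=\Delta(T)^{1/2}$ gives the {\it Berezin kernel}
$$
K_{g,T}:\cH\to F^2(H_n)\otimes\cD_T,\qquad\cD_T:=\overline{\Delta(T)\cH}.
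$$
By the definition of the domain, $K_{g,T}$ is a contraction, and it is an isometry exactly when $T$ is pure.

\section{Factorization and invariant subspaces}

We now factor a self-adjoint operator through the model $\bW^{(g)}$, and obtain the Beurling type theorems by taking the operator to be a projection.

Throughout this section, $f$ is a second admissible series, $\cK$ is a Hilbert space, and $T_i:=W_i^{(f)}\otimes I_\cK$. The letters $b_\alpha$ and $a_\alpha$ still denote the coefficients of $g$ and $g^{-1}$. Let $\cP$ be the space of {\it polynomials}, that is, finite sums $\sum e_\alpha\otimes x_\alpha$ with $x_\alpha\in\cK$. It is dense in $F^2(H_n)\otimes\cK$ and invariant under each $T_i^*$. For each $p\in\cP$, only finitely many of the vectors $T_\alpha^*p$ are nonzero. An operator $\Psi:F^2(H_n)\otimes\cD\to F^2(H_n)\otimes\cK$ is called {\it multi-analytic} if
$$
\Psi(W_i^{(g)}\otimes I_\cD)=T_i\Psi,\qquad i\in\{1,\ldots,n\}.
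$$

\begin{theorem}\label{factor}
For a self-adjoint operator $Y\in B(F^2(H_n)\otimes\cK)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Y=\Psi\Psi^*$ for some Hilbert space $\cD$ and some multi-analytic operator $\Psi$.
\item[(ii)] $q_Y(p):=\sum_\beta a_\beta\langle YT_\beta^*p,T_\beta^*p\rangle\ge0$ for all $p\in\cP$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $q_Y(p)=\|E_{g_0}\Psi^*p\|^2$ by Lemma \ref{kernel}(ii).

Assume (ii). Let $\cD$ be the Hilbert space obtained from $(\cP,q_Y)$ by dividing out the null vectors and completing, and let $C:\cP\to\cD$ be the canonical map. For $p\in\cP$, all the sums below are finite, and \eqref{inverse} gives
$$
\|K_Cp\|^2=\sum_\alpha b_\alpha\,q_Y(T_\alpha^*p)
=\sum_{\alpha,\beta}b_\alpha a_\beta\langle YT_{\alpha\beta}^*p,T_{\alpha\beta}^*p\rangle=\langle Yp,p\rangle.
$$
Thus $K_C$ extends to a bounded operator $L$ with $L^*L=Y$. By Lemma \ref{kernel}(i) and the density of $\cP$, the operator $\Psi:=L^*$ is multi-analytic.
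\end{proof}

Suppose that $\cD_{g^{-1}}$ is regular, and write $g^{-1}=1-\sum_{|\alpha|\ge1}c_\alpha Z_\alpha$ with $c_\alpha\ge0$. We shall use the condition
\begin{equation}\label{row}
\sum_{|\alpha|\ge1}c_\alpha W_\alpha^{(f)}W_\alpha^{(f)*}\le I.
\end{equation}
The hypothesis made in \cite{Po-II} is that $\cD^{pure}_{f^{-1}}(\cH)\subset\cD^{pure}_{g^{-1}}(\cH)$ for every $\cH$. It implies \eqref{row}, because $\bW^{(f)}$ is a pure element of $\cD_{f^{-1}}(F^2(H_n))$. Under \eqref{row}, the series $\sum c_\alpha T_\alpha YT_\alpha^*$ converges weakly by the Cauchy--Schwarz inequality, and item (ii) above reads $Y-\sum c_\alpha T_\alpha YT_\alpha^*\ge0$. So Theorem \ref{factor} contains \cite[Theorem 2.3]{Po-II}, and the next result contains \cite[Theorem 2.4]{Po-II}.

\begin{theorem}\label{beurling}
Assume that $\cD_{g^{-1}}$ is regular and that \eqref{row} holds. A closed subspace $\cM\subset F^2(H_n)\otimes\cK$ is invariant under $W_1^{(f)}\otimes I_\cK,\ldots,W_n^{(f)}\otimes I_\cK$ if and only if $\cM=\Psi(F^2(H_n)\otimes\cD)$ for some Hilbert space $\cD$ and some multi-analytic partial isometry $\Psi$.
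\end{theorem}

\begin{proof}
The range of a multi-analytic operator is invariant. Conversely, let $P$ be the projection onto an invariant subspace $\cM$. Then $PT_\alpha^*=PT_\alpha^*P$, so \eqref{row} gives
$$
\sum_{|\alpha|\ge1}c_\alpha\|PT_\alpha^*p\|^2\le\sum_{|\alpha|\ge1}c_\alpha\|T_\alpha^*Pp\|^2\le\|Pp\|^2,\qquad p\in\cP.
$$
This says that $q_P\ge0$. By Theorem \ref{factor}, $P=\Psi\Psi^*$ with $\Psi$ multi-analytic, and such a $\Psi$ is a partial isometry with range $\cM$.
\end{proof}

Every admissible $f$ is covered by a suitable choice of $g$.

\begin{theorem}\label{general}
Let $f=\sum b'_\alpha Z_\alpha$ be admissible, and let $d$ be a real number with $d\ge\sup_{\alpha,i}b'_\alpha/b'_{g_i\alpha}$. A closed subspace $\cM\subset F^2(H_n)\otimes\cK$ is invariant under $W_1^{(f)}\otimes I_\cK,\ldots,W_n^{(f)}\otimes I_\cK$ if and only if it is the range of a partial isometry $\Psi:F^2(H_n)\otimes\cD\to F^2(H_n)\otimes\cK$, for some Hilbert space $\cD$, such that
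$$
\sqrt d\,\Psi(S_i\otimes I_\cD)=(W_i^{(f)}\otimes I_\cK)\Psi,\qquad i\in\{1,\ldots,n\}.
$$
\end{theorem}

\begin{proof}
Take $g:=\sum d^{-|\alpha|}Z_\alpha$. Then $g^{-1}=1-\frac1d(Z_1+\cdots+Z_n)$, so $g$ is admissible, $\cD_{g^{-1}}$ is regular, and $W_i^{(g)}=\sqrt d\,S_i$. The operator $\sum_iW_i^{(f)}W_i^{(f)*}$ is diagonal, with entries $0$ and $b'_\alpha/b'_{g_i\alpha}$. Hence \eqref{row} holds, and Theorem \ref{beurling} applies.
\end{proof}

When $d$ equals the supremum, this is \cite[Theorem 2.7]{Po-II}. When $d=1$, it is \cite[Corollary 2.5]{Po-II}.

\begin{remark}
Condition \eqref{row} cannot be weakened. If the conclusion of Theorem \ref{beurling} holds for $\cM=F^2(H_n)$, then $q_I\ge0$ by Theorem \ref{factor}, and this is \eqref{row}. In particular, no smaller $d$ is possible in Theorem \ref{general}.
\end{remark}

\section{Uniqueness of Beurling representations and of minimal dilations}

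Lemma \ref{kernel}(ii) shows that an intertwining operator $L$ is determined by $L^*L$, up to a partial isometry between the coefficient spaces. We apply this fact first to invariant subspaces and then to dilations. Here $\bW=\bW^{(g)}$.

\begin{theorem}\label{unique}
Let $T\in B(\cH)^n$. For $j=1,2$, let $L_j:\cH\to F^2(H_n)\otimes\cD_j$ be bounded operators with $L_jT_i^*=(W_i^*\otimes I)L_j$ for all $i$, and put $\cG_j:=\overline{E_{g_0}L_j\cH}$. Then
\begin{equation}\label{support}
\overline{\Span}\,\{(W_\alpha\otimes I)L_j\cH:\ \alpha\in\FF_n^+\}=F^2(H_n)\otimes\cG_j.
\end{equation}
If $L_1^*L_1=L_2^*L_2$, there is a partial isometry $V:\cD_1\to\cD_2$, with initial space $\cG_1$ and final space $\cG_2$, such that $L_2=(I\otimes V)L_1$ and $L_1=(I\otimes V^*)L_2$.
\end{theorem}

\begin{proof}
Put $C_j:=E_{g_0}L_j$. By Lemma \ref{kernel}(ii), $L_j=K_{C_j}$, which gives the inclusion $\subset$ in \eqref{support}. The reverse inclusion follows from \eqref{vacuum}, since
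$$
b_\alpha^{-1/2}e_\alpha\otimes C_jh=(W_\alpha P_{\CC1}\otimes I)L_jh=\lim_{k\to\infty}\sum_{|\beta|\le k}a_\beta(W_{\alpha\beta}\otimes I)L_jT_\beta^*h.
$$
If $L_1^*L_1=L_2^*L_2$, the same lemma gives $C_1^*C_1=C_2^*C_2$. So $C_1h\mapsto C_2h$ extends to a unitary operator from $\cG_1$ onto $\cG_2$. Let $V$ be its extension by zero. Then $C_2=VC_1$ and $C_1=V^*C_2$, and it remains to substitute these relations in the formula for $K_{C_j}$.
\end{proof}

By \eqref{support}, $F^2(H_n)\otimes\cG_j$ is the smallest reducing subspace for the operators $W_i\otimes I$ that contains the range of $L_j$. It is called the {\it support} of $L_j^*$. Taking $L_j=\Psi_j^*$, we recover \cite[Corollary 2.11]{Po-II}.

\begin{corollary}
If $\Psi_j:F^2(H_n)\otimes\cD_j\to F^2(H_n)\otimes\cK$, $j=1,2$, are multi-analytic partial isometries with the same range, then $\Psi_1=\Psi_2(I\otimes V)$ for a partial isometry $V:\cD_1\to\cD_2$. Moreover, $I\otimes V$ maps the support of $\Psi_1$ unitarily onto that of $\Psi_2$.
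\end{corollary}

A {\it dilation} of a pure $n$-tuple $T\in\cD_{g^{-1}}(\cH)$ is given by an isometry $J:\cH\to F^2(H_n)\otimes\cG$ with $JT_i^*=(W_i^*\otimes I_\cG)J$ for all $i$. It is {\it minimal} if the spaces $(W_\alpha\otimes I_\cG)J\cH$ have dense span. The next statement is proved in \cite[Theorem 3.8]{Po-II} under two further assumptions: the norm convergence of $\Delta_k(\bW)$ and an asymptotic condition on the weights.

\begin{corollary}
For every admissible $g$ and every $T\in\cD^{pure}_{g^{-1}}(\cH)$, the Berezin kernel $K_{g,T}$ gives a minimal dilation of $T$. Any minimal dilation is of the form $J=(I\otimes V)K_{g,T}$ with $V:\cD_T\to\cG$ unitary.
\end{corollary}

\begin{proof}
By \eqref{support}, a dilation $J$ is minimal exactly when $E_{g_0}J$ has dense range. This is the case for $E_{g_0}K_{g,T}=\Delta(T)^{1/2}:\cH\to\cD_T$. Now apply Theorem \ref{unique} to the isometries $L_1=K_{g,T}$ and $L_2=J$.
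\end{proof}

\section{Dilations for limits of pure $n$-tuples}

We construct the dilation of \cite[Theorem 4.3]{Po-II} from the Berezin kernels of an approximating sequence. A unital $*$-representation $\pi$ of $C^*(\bW)$ is of {\it Cuntz type} if $\Delta(\pi(\bW))=0$, where $\pi(\bW):=(\pi(W_1),\ldots,\pi(W_n))$. Representations on the zero space are allowed.

\begin{theorem}\label{dilation}
Let $g$ be admissible, and assume that $\Delta_k(\bW)$ converges in norm. Let $T$ belong to the norm closure of $\cD^{pure}_{g^{-1}}(\cH)$. Then $T\in\cD_{g^{-1}}(\cH)$, and there is a unital $*$-representation $\pi$ of $C^*(\bW)$ on a Hilbert space $\cK_\pi$, separable whenever $\cH$ is, with the following properties.
\begin{enumerate}
\item[(i)] $\pi$ is of Cuntz type and vanishes on the compact operators in $C^*(\bW)$.
\item[(ii)] There is an isometry $J:\cH\to(F^2(H_n)\otimes\cD_T)\oplus\cK_\pi$ such that
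\begin{equation}\label{coextension}
JT_i^*=\bigl[(W_i^*\otimes I)\oplus\pi(W_i)^*\bigr]J,\qquad i\in\{1,\ldots,n\},
\end{equation}
and $J\cH$ is cyclic for the representation $\sigma(A):=(A\otimes I)\oplus\pi(A)$ of $C^*(\bW)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it The shift part.} If $X\in B(\cH)^n$ is pure, then $K_{g,X}$ is an isometry, and Lemma \ref{kernel}(i) gives $\Delta_k(X)=K_{g,X}^*(\Delta_k(\bW)\otimes I)K_{g,X}$. Therefore
$$
\|\Delta_k(X)-\Delta_l(X)\|\le\|\Delta_k(\bW)-\Delta_l(\bW)\|.
$$
This inequality persists on the closure of $\cD^{pure}_{g^{-1}}(\cH)$. On that set the norm continuous maps $\Delta_k$ thus converge uniformly, so $\Delta$ is defined, positive, and norm continuous there.

Choose pure $n$-tuples $T^{(m)}\to T$, and regard the isometries $K_m:=K_{g,T^{(m)}}$ as maps into $F^2(H_n)\otimes\cH$. The square root is norm continuous on positive operators, so
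\begin{equation}\label{coefficients}
E_\alpha K_mh\to\sqrt{b_\alpha}\,\Delta(T)^{1/2}T_\alpha^*h,\qquad h\in\cH,\ \alpha\in\FF_n^+.
\end{equation}
By Fatou's lemma, $\sum_\alpha b_\alpha\|\Delta(T)^{1/2}T_\alpha^*h\|^2\le\|h\|^2$. Hence $T\in\cD_{g^{-1}}(\cH)$.

Put $K:=K_{g,T}$ and $R_m:=K_m-K$. By \eqref{coefficients}, each coefficient of the bounded sequence $(R_mh)$ tends to zero, so $R_mh\to0$ weakly. Expanding $\|h\|^2=\|Kh+R_mh\|^2$, we get
\begin{equation}\label{mass}
\|R_mh\|^2\to\|h\|^2-\|Kh\|^2.
\end{equation}
Also, Lemma \ref{kernel}(i) for $K_m$ and $K$ gives
\begin{equation}\label{approx}
(W_i^*\otimes I)R_m-R_mT_i^*=K_m(T_i^{(m)}-T_i)^*\to0\quad\text{in norm}.
\end{equation}

{\it The Cuntz part.} Let $\cN$ be the space of bounded sequences $(x_m)$ in $F^2(H_n)\otimes\cH$ such that $\|(A\otimes I)x_m\|\to0$ for every compact operator $A$ on $F^2(H_n)$. Each sequence $(R_mh)$ lies in $\cN$. Indeed, if $P_k$ is the projection onto $\Span\{e_\alpha:|\alpha|\le k\}$, then $\|(P_k\otimes I)R_mh\|\to0$ by \eqref{coefficients}, while $\|A-AP_k\|\to0$ for compact $A$.

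Fix a free ultrafilter $\omega$ on $\NN$, and let $\widehat\cN$ be the Hilbert space obtained from $\cN$ and the semi-inner product $\lim_\omega\langle x_m,y_m\rangle$. As the compact operators form an ideal, $\cN$ is preserved by the termwise action of $A\otimes I$ for every bounded $A$. So
$$
\rho(A)[(x_m)]:=[((A\otimes I)x_m)]
$$
defines a unital $*$-representation of $B(F^2(H_n))$ on $\widehat\cN$, and $\rho$ vanishes on the compact operators by the definition of $\cN$. Set $Rh:=[(R_mh)]$. Relations \eqref{mass} and \eqref{approx} become
$$
\|Kh\|^2+\|Rh\|^2=\|h\|^2\quad\text{and}\quad RT_i^*=\rho(W_i)^*R.
$$
Let $\cK_\pi$ be the closed span of $\rho(C^*(\bW))R\cH$, which is separable if $\cH$ is, and let $\pi(A):=\rho(A)|_{\cK_\pi}$ for $A\in C^*(\bW)$. Then $Jh:=Kh\oplus Rh$ is an isometry satisfying \eqref{coextension}. By \eqref{vacuum} and the hypothesis, the rank one projection $P_{\CC1}$ is the norm limit of $\Delta_k(\bW)$. Thus $P_{\CC1}\in C^*(\bW)$ and $\Delta(\pi(\bW))=\pi(P_{\CC1})=0$, which proves (i).

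{\it Cyclicity.} The closed span $\cL$ of $\sigma(C^*(\bW))J\cH$ contains the vectors
$$
\sigma(W_\alpha P_{\CC1})Jh=\bigl(b_\alpha^{-1/2}e_\alpha\otimes\Delta(T)^{1/2}h\bigr)\oplus0.
$$
Hence $\cL$ contains $(F^2(H_n)\otimes\cD_T)\oplus0$. It then contains $0\oplus R\cH$, and therefore $0\oplus\cK_\pi$.
\end{proof}

The domain $\cD_{g^{-1}}$ is {\it radially pure} if, for each of its elements $T$, the $n$-tuple $rT$ is pure for all $r<1$ sufficiently close to $1$. For such domains we recover \cite[Corollary 4.4]{Po-II}.

\begin{corollary}
Assume that $\cD_{g^{-1}}$ is radially pure and that $\Delta_k(\bW)$ converges in norm. An $n$-tuple $T\in B(\cH)^n$ belongs to $\cD_{g^{-1}}(\cH)$ if and only if \eqref{coextension} holds for some Hilbert space $\cD$, some Cuntz type representation $\pi$, and some isometry $J:\cH\to(F^2(H_n)\otimes\cD)\oplus\cK_\pi$.
\end{corollary}

\begin{proof}
Since $rT\to T$ in norm as $r\to1$, necessity follows from Theorem \ref{dilation}. Conversely, \eqref{coextension} implies that $\Delta_k(T)$ converges to $J^*[(P_{\CC1}\otimes I)\oplus0]J\ge0$. As $\bW$ is pure, it also gives
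$$
\sum_{\alpha\in\FF_n^+}b_\alpha T_\alpha\Delta(T)T_\alpha^*=J^*(I\oplus0)J\le I.\qedhere
$$
\end{proof}

\end{document}
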